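\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Eigenstate Entanglement for the XXZ Chain]{Eigenstate
Entanglement for the XXZ Chain at Large Anisotropy is Below the Free
Fermion Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the periodic spin-$\frac12$ XXZ chain of length $L$ and anisotropy
$\Delta$, and average the half-chain entanglement entropy over its
eigenstates. LeBlond, Mallayya, Vidmar and Rigol proposed that, whatever
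$\Delta$ is, the leading term equals the free fermion value, about
$0.5378\cdot\frac L2\log 2$. We show that this is false. For most large
$\Delta$, held fixed as $L$ grows, the average is at most
$(\frac12+\gep)\frac L2\log 2$. The reason is that the magnons bind into
about $L/4$ strings, each contributing at most $\log 2$. We prove this
first for power series in $1/\Delta$, and then pass to fixed $\Delta$ by
bounding the coefficients of two integer polynomials. No string
hypothesis is assumed.\\

Classification: 82B23 (primary), 81P42, 15B05 (secondary).\\

Keywords: XXZ Chain, Bethe Ansatz, Entanglement Entropy, Bound States
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a quantum many-body system is how entangled its
eigenstates are. If we cut a chain of $L$ spins in half and average the
entanglement entropy over an eigenbasis, what is the leading term as
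$L\to\infty$? For a random vector it is $\frac L2\log 2$, the largest
possible (Page \cite{Pa}), and chaotic Hamiltonians are expected to give
the same. For translation invariant free fermions it is smaller, by a
factor which is numerically $0.5378$ \cite{VHBR}. This factor has been
proposed as the universal answer for integrable chains, interacting or
not. Here we test the proposal on the XXZ chain.

\begin{defi}
The XXZ Hamiltonian on a ring of $L$ spins is
\be
H\ =\ \frac12\sum_{x=1}^L\left(\sigma^1_x\sigma^1_{x+1}
+\sigma^2_x\sigma^2_{x+1}+\Delta\,\sigma^3_x\sigma^3_{x+1}\right).
\ee
Let $A=\{1,\dots,\ell\}$. The entanglement entropy of a unit vector
$\psi$ is $-\Tr\rho\log\rho$, where
$\rho=\Tr_{A^c}|\psi\rangle\langle\psi|$.
\end{defi}

The Hamiltonian preserves the number $M$ of down spins (magnons), and it
commutes with the six-vertex transfer matrices. We will see that for
$M\ne L/2$ and all but finitely many $\Delta>1$, these matrices single out
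one orthonormal eigenbasis of the sector, the \emph{Bethe basis}. Let
$S_{L,M,\ell}(\Delta)$ be the average entropy over this basis. For
$M=L/2$ use any orthonormal eigenbasis. The normalized average over all
$2^L$ states is
\be
s_L(\Delta)\ =\ \frac{1}{\ell\log 2}\sum_{M=0}^L 2^{-L}\binom LM
S_{L,M,\ell}(\Delta),\qquad \ell=\lfloor L/2\rfloor .
\ee
Let $s_L^{\rm free}$ be the same average for free fermions. It is at
least $0.523$ for large $L$, and universality asserts that
$s_L(\Delta)-s_L^{\rm free}\to0$ for every $\Delta$.

We prove (Theorem \ref{thmmain}) that for each $\gep>0$, once $D$ and $L$
exceed constants depending only on $\gep$,
\be\label{eqmain}
\frac1D\int_D^{2D}\left(S_{L,M,\ell}(\Delta)-\frac{M(L-M)}{L}\log 2
\right)_+d\Delta\ \le\ \gep L
\ee
for all $\ell$ and all $M\neq L/2$. Hence
$\liminf_L s_L(\Delta)\le\frac12+\gep$ outside a set of $\Delta$ of
density zero, and universality fails (Theorem \ref{thmfalse}). This last
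conclusion holds for every choice of orthonormal eigenbasis of $H$.

The argument runs as follows. Write $\Delta=(q+q^{-1})/2$. A Bethe vector
is a sum over the $M!$ orderings of its Bethe roots. Grouping the
orderings by the set of roots which land in $A$ expresses it as a sum of
$2^M$ product vectors. This gives the bound $M\log 2$, which says nothing
when $M\approx L/2$. As $q\to0$, however, the roots form about $M(L-M)/L$
strings. We compute the power of $q$ carried by each ordering, and find
that cutting $K$ strings of the same length costs a factor of about
$q^{K^2/4}$. So, up to an error $q^{cL^2}$, only sets close to a union of
strings contribute.

That estimate is for fixed $L$ and $q\to0$, whereas we need fixed $q$ and
$L\to\infty$. We therefore multiply a measure of the error over all the
eigenstates. The product is a ratio of two integer polynomials in $q$,
with coefficients of size $C^{L^2}$ on the scale where the gain is
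$q^{cL^2}$. For most small $q$ the gain wins.

\begin{rek}
Universality was put forward by LeBlond, Mallayya, Vidmar and Rigol
\cite{LMVR}, for all translation invariant integrable chains with two
states per site. Their evidence was exact diagonalization of the XXZ chain
in the sector $M=L/2$, for $0.55\le\Delta\le1.45$. More recent numerics at
weak coupling \cite{SKVR} extrapolate to somewhat less than the free
value. On the rigorous side, Huang \cite{Hu} showed that for local
Hamiltonians the average falls short of its maximum by at least a
constant. We know of no published proof even of
$\liminf s_L(\Delta)<1$ for an interacting value of $\Delta$.

M\"olter, Barthel, Schollw\"ock and Alba \cite{MBSA} discuss the bound
$M\log2$, and they observed, for a few magnons, that a bound state
contributes like a single particle. The string solutions at $q=0$ and
their enumeration are due to Kuniba and Nakanishi \cite{KN}; we rederive
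them in \S\ref{seccenters} and \S\ref{secstrings} because we need a twist
and a norm estimate. The quadratic equations of \S\ref{secproj} come from
Sklyanin's separation of variables, where counting their solutions is a
familiar device (see \cite{NWF}).
\end{rek}

\section{Bethe Vectors}

Let $\Delta=(q+q^{-1})/2$, and put
\be
a(w)=w-q,\quad b(w)=qw-1,\quad \zeta(w)=\frac{b(w)}{a(w)},\quad
f(w,w')=\frac{w'-q^2w}{w'-w}.
\ee
With $p^\uparrow_x,p^\downarrow_x$ the spin projections at site $x$, the
transfer matrix with twist $\kappa$ is
$T(w)=\sum_{k=0}^LT_kw^k=
\Tr\left(\mathrm{diag}(1,\kappa)\,\mathsf L_L\cdots\mathsf L_1\right)$,
where
\be
\mathsf L_x\ =\ \begin{pmatrix}
a\,p^\uparrow_x+b\,p^\downarrow_x & q^{-1}(1-q^2)\,\sigma^-_x\\
(1-q^2)\,w\,\sigma^+_x & b\,p^\uparrow_x+a\,p^\downarrow_x
\end{pmatrix}.
\ee
The matrices $T_k$ have entries in $\Z[q^{\pm1},\kappa]$, preserve $M$,
and commute. They also commute with $H_\kappa$, the Hamiltonian whose
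hopping terms across one bond are multiplied by $\kappa^{\pm1}$. The
periodic chain is $\kappa=1$; other twists are only a tool.

For real $q$ and $|\kappa|=1$ we have
$T(w)^*=\bar\kappa(-\bar w)^LT(1/\bar w)$, so the joint eigenspaces are
orthogonal. For $\kappa=1$, reversing all spins preserves $T$. We may thus
assume $1\le M<L/2$, and we write $d=\binom LM$.

We use two standard results of the Bethe ansatz \cite{KBI}, valid in every
sector. Call $w_1,\dots,w_M$ \emph{admissible} if they are distinct,
differ from $0$ and $q^{\pm1}$, and satisfy $w_j\ne q^2w_k$. Put
$\zeta_j=\zeta(w_j)$, and suppose admissible roots solve the Bethe
equations
\be\label{eqbethe}
B_j\ :=\ \kappa\,\zeta_j^L\prod_{k\ne j}\frac{w_j-q^2w_k}{q^2w_j-w_k}
\ =\ 1 .
\ee
For down spins at $x=(x_1<\dots<x_M)$ define
\be\label{eqpsi}
\psi(x)=\sum_{p}A_p(x),\qquad
A_p(x)=\prod_{p_j<p_k}f(w_j,w_k)\prod_j\zeta_j^{\,x_{p_j}},
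\ee
where $p$ runs over the bijections from the roots to $\{1,\dots,M\}$.

The first result is that $T(w)\psi=t(w)\psi$. Here the polynomial
$t(w)=\sum t_kw^k$ is given in terms of
$Q(w)=\prod_j(1-w/w_j)=\sum Q_kw^k$ by
\be\label{eqtq}
t(w)Q(w)\ =\ q^{-M}a(w)^LQ(q^2w)+\kappa q^Mb(w)^LQ(q^{-2}w).
\ee
The corresponding eigenvalue of $H_\kappa-\Delta L/2$ is
$\sum_j(\zeta_j+\zeta_j^{-1}-2\Delta)$.

The second is the Gaudin--Korepin formula \cite{Ko}. If $x^*$ is the image
of the configuration $x$ under the reflection $i\mapsto L+1-i$, then
\be\label{eqgaudin}
\sum_x\psi(x)\psi(x^*)\ =\ \prod_j\zeta_j^{L+1}\prod_{j\ne k}f(w_j,w_k)
\cdot\det\left(\frac{\partial\log B_j}{\partial\log\zeta_k}\right).
\ee

From \eqref{eqtq} we read off $t_0=(-1)^L(q^{L-M}+\kappa q^M)$ and
$t_L=q^M+\kappa q^{L-M}$. Comparing coefficients of $w^k$ then gives, for
$1\le k\le M$,
\be\label{eqrec}
(1-q^{2k})(\kappa-q^{L-2M+2k})\,Q_k\ =\ \text{a polynomial in }
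q^{\pm1},\kappa,t_1,\dots,t_k,Q_1,\dots,Q_{k-1}.
\ee
Thus $t$ determines $Q$ when $q\ne0$ is small and $\kappa$ is near $1$.

\section{Determination of the Eigenstates}

In this section $q$ is small, depending on $L$. We write $\ord$ for the
order of vanishing at $q=0$, and $[\,\cdot\,]$ for an indicator.

\subsection{String Centers}\label{seccenters}

A \emph{content} is a collection of strings, $N_n$ of them of length $n$,
with $\sum nN_n=M$. Set
\be
P_n\ =\ L-2\sum_m\min(n,m)N_m ,
\ee
so that $L=P_0\ge P_1\ge\dots\ge P_M=L-2M>0$. Bethe's identity \cite{Be}
states that, for $L\geq 2M$,
\be\label{eqcount}
\sum_{\text{contents}}\ \prod_n\binom{P_n+N_n}{N_n}\ =\
\binom LM-\binom L{M-1}.
\ee
Give each string $s$ a \emph{center} $z_s\ne0$. Writing $n,n'$ for the
lengths of $s,s'$, the center equations are
\be\label{eqcenter}
z_s^{P_n+N_n}\prod_{s'}z_{s'}^{2\min(n,n')-[n=n']}\ =\
(-1)^{L+N_n-1}\kappa^n .
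\ee
A \emph{label} is a content together with a solution of \eqref{eqcenter}
for $\kappa=1$ in which strings of equal length have distinct centers. We
identify solutions which differ by permuting strings of equal length.

\begin{lem}\label{lemlabels}
The number of labels with a given content is
$\frac{L}{L-2M}\prod_n\binom{P_n+N_n-1}{N_n}$, and there are $d$ labels in
all. Each extends to a solution $z_s(\kappa)$ of \eqref{eqcenter},
holomorphic near $\kappa=1$. For $\kappa\ne1$ close to $1$, its centers
are pairwise distinct and different from $1$.
\end{lem}

\begin{proof}
Define an $M\times M$ matrix by
$(\mathsf F\theta)_n=P_n\theta_n+2\sum_m\min(n,m)N_m\theta_m$. Let
$\theta'_n=\theta_n-\theta_{n-1}$, with $\theta_0=0$. Since
$P_{n-1}-P_n=2\sum_{m\ge n}N_m$,
\be\label{eqtri}
(\mathsf F\theta)'_n\ =\ P_{n-1}\theta'_n+\sum_{j>n}(P_{j-1}-P_j)\theta'_j .
\ee
Hence $\det\mathsf F=P_0\cdots P_{M-1}$. If $N_n=0$, the only nonzero
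entry of column $n$ is $P_n$, on the diagonal. The minor of $\mathsf F$ on
the lengths which occur is therefore $\frac L{L-2M}\prod_{N_n>0}P_n$.

By \eqref{eqcenter}, the ratios of the centers of the $n$-strings to the
first of them are $(P_n+N_n)$-th roots of unity. They can be chosen in
$(P_n+N_n-1)!/P_n!$ ways. The first centers then satisfy a monomial system
whose number of solutions is the minor above. Dividing by $\prod N_n!$
gives the first claim. By \eqref{eqcount} with $L-1$ in place of $L$, the
total is $\frac L{L-2M}\big(\binom{L-1}M-\binom{L-1}{M-1}\big)=d$.

Finally let $\theta'_j=P_M/(P_{j-1}P_j)$. The sum in \eqref{eqtri}
telescopes, and $(\mathsf F\theta)_n=n$. So
$z_s(\kappa)=z_s\kappa^{\theta_n}$ solves \eqref{eqcenter}, and the last
claim follows from $0<\theta_1<\theta_2<\cdots$.
\end{proof}

\subsection{String Solutions}\label{secstrings}

Fix a label, and fix $\kappa\ne1$ close to $1$. A string of length $n$ has
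one root at each \emph{level} in $I_n=\{n-1,n-3,\dots,1-n\}$. We seek
roots $w_j=q^{h_j}y_j$, where $h_j$ is the level and $y_j$ is close to the
center of the string. Put
\be
c(h)=\max(-2,\min(h,2)),\qquad E(h)=L\sgn h-\sum_kc(h-h_k).
\ee
The function $E$ is odd, and $E(h)\ge L-2M>0$ for $h>0$.

A \emph{link} $\alpha$ is a pair of consecutive roots of one string. Its
deviation is $\delta_\alpha=y_{\rm upper}-y_{\rm lower}$. Write
$j\succ\alpha$ if $j$ is the upper root of $\alpha$ or a higher root of
the same string, and set
\be
r_\alpha\ =\ \sum_{j\succ\alpha}E(h_j)\ >\ 0 .
\ee
We also need
\be
\phi_{jk}=\min(h_k,h_j+2)-\min(h_k,h_j),\qquad
v=\frac12\sum_{j\ne k}\phi_{jk}.
\ee
Observe that $\phi_{jk}-\phi_{kj}=c(h_k-h_j)$.

\begin{lem}\label{lemstrings}
There is a solution of \eqref{eqbethe}, admissible for small $q\neq0$, in
which each $y_j$ is holomorphic at $q=0$ and equals the center of its
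string there. It satisfies
\be\label{eqorders}
\ord\zeta_j=-\sgn h_j,\qquad
\ord f(w_j,w_k)=\phi_{jk}+\sum_\alpha r_\alpha\,
[\,\alpha\text{ has lower root }j\text{ and upper root }k\,].
\ee
Moreover $\min_x\ord\psi(x)\le v$.
\end{lem}

\begin{proof}
Since the centers are distinct and different from $1$, we have
$B_j=q^{-E(h_j)}U_j\,\delta_j^-/\delta_j^+$. Here $\delta^-_j$ and
$\delta_j^+$ are the deviations of the links just below and above $j$ (or
$1$ if there is no such link). The function $U_j$ is holomorphic and
nonzero near the point where $q=0$ and each $y_j$ equals its center.
Taking products down each string turns \eqref{eqbethe} into
\be\label{eqsystem}
\delta_\alpha-q^{r_\alpha}\prod_{j\succ\alpha}U_j^{-1}=0,\qquad
\prod_{j\in s}U_j-1=0 .
\ee

At $q=0$ the first equations say that $y_j$ has a constant value $z_s$ on
each string $s$. We compute $\prod_{j\in s}U_j=\prod_{j\in s}B_j$ there.
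The factors coming from two roots of $s$ cancel in pairs, and
$\prod_{j\in s}\zeta_j=(q^nz_s-1)/(z_s-q^n)\to-1/z_s$. For $j\in s$,
$k\in s'$ and $z=z_s/z_{s'}$, the leading coefficient of
$(w_j-q^2w_k)/(q^2w_j-w_k)$ is
\[
-z\ \text{ if }|h_j-h_k|\le1,\qquad 1-z\ \text{ if }h_j-h_k=2,\qquad
\frac z{z-1}\ \text{ if }h_j-h_k=-2,
\]
and $1$ otherwise. The product over $j\in s$ and $k\in s'$ is
$(-z)^{2\min(n,n')-[n=n']}$. Thus \eqref{eqsystem} reduces to
\eqref{eqcenter}.

In logarithmic coordinates the Jacobian matrix of \eqref{eqcenter} is
\[
P_n[s=s']+\big(N_n[s=s']-[n=n']\big)+2\min(n,n').
\]
The first term is positive definite and the other two are positive
semidefinite. The implicit function theorem now solves \eqref{eqsystem},
with $\ord\delta_\alpha=r_\alpha$. This gives \eqref{eqorders}.

At the solution, the left sides of \eqref{eqsystem} have differentials
$\delta_\alpha\sum_{j\succ\alpha}d\log B_j$ and $\sum_{j\in s}d\log B_j$.
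Their Jacobian determinant has order zero, so
$\det(\partial\log B_j/\partial\log w_k)$ has order $-\sum r_\alpha$.
Also
\[
\frac{d\log\zeta}{d\log w}\ =\ \frac{(1-q^2)w}{a(w)b(w)}
\]
has nonnegative order at every root. By \eqref{eqorders}, $\prod\zeta_j$
has order $0$ and $\prod_{j\ne k}f(w_j,w_k)$ has order $2v+\sum r_\alpha$.
The right side of \eqref{eqgaudin} therefore has order at most $2v$, and
the last claim follows.
\end{proof}

Different labels give different $Q$, and hence different $t$ by
\eqref{eqrec}. So for this $\kappa$ and small $q$ we have found all $d$
eigenvectors.

\subsection{Typical Labels}

Fix $0<\eta<1/4$. Below, $o(1)$ refers to $L\to\infty$ and is uniform in
$M$. Given $n_0$, call a label \emph{typical} if it has at most
$M(L-M)/L+\eta L$ strings, and its strings longer than $n_0$ contain at
most $\eta L$ roots.

\begin{lem}\label{lemtypical}
There is an $n_0=n_0(\eta)$ for which all but a fraction $o(1)$ of the
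labels are typical.
\end{lem}

\begin{proof}
As $q\to0$, the matrix $-q(H_\kappa-\Delta L/2)$ tends to the diagonal
matrix which counts the blocks of consecutive down spins on the ring. Its
eigenvalue on $\psi$ is
\[
\sum_j\frac{(1-q^2)^2w_j}{(w_j-q)(1-qw_j)} .
\]
In the limit a root of level $0$ contributes $1$, roots of levels $1$ and
$-1$ contribute $\frac{z_s}{z_s-1}$ and $\frac1{1-z_s}$, and other roots
contribute $0$. So the eigenvalue tends to the number of strings. The
number of strings of a random label is thus distributed as the number of
blocks of a random configuration. This has mean $M(L-M)/(L-1)$ and
variance $O(L)$, which takes care of the first condition.

By Lemma \ref{lemlabels}, a content has at most
\[
L\prod_{n\le n_0}\binom{P_n+N_n}{N_n}\prod_{n>n_0}\binom L{N_n}
\]
labels. As $\binom LN\le(1+n^{-2})^Ln^{2N}$, the second product is at most
$\exp(L(1+\log n_0)/n_0)$ for $n_0\ge3$. Deleting the long strings can
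only increase the $P_n$. Hence, by \eqref{eqcount}, the first product
summed over all short strings of total length $M-r$ is at most
$\binom L{M-r}\le d\,e^{-r(r-1)/L}$. There are $e^{O(\sqrt L)}$ choices
for the lengths of the long strings. The fraction of labels with
$r>\eta L$ is therefore at most
\[
\exp\left(-\eta^2L+\frac{1+\log n_0}{n_0}L+O(\sqrt L)\right),
\]
which is $o(1)$ for large $n_0$.
\end{proof}

\subsection{Removing the Twist}

At $\kappa=1$ centers may collide, and then Lemma \ref{lemstrings} does
not apply. We show that the eigenvalues nevertheless stay apart. Let
$Q^\gl$ and $t^\gl$ be the polynomials attached to a label $\gl$.

List the levels of $\gl$ in decreasing order, and let $-\gamma_\gl(k)$ be
the sum of the first $k$. The convex polygon $\gamma_\gl$ on $[0,M]$
determines the content; we count $0$ and $M$ among its vertices. Lemma
\ref{lemstrings} gives
\be
Q^\gl_k\ =\ q^{\gamma_\gl(k)}\big(\widehat Q^\gl_k(\kappa)+O(q)\big),
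\ee
where $\widehat Q^\gl_k$ is a Laurent polynomial in the centers, and so is
holomorphic at $\kappa=1$. At a vertex it is $\pm$ a monomial, hence
nonzero. Along the edge belonging to a level $h$, the $\widehat Q^\gl_k$
are proportional to the coefficients of $\prod(1-w/z_s)$, the product
being over the strings with a root at level $h$. Comparing levels $n-1$
and $n+1$ recovers the centers of the $n$-strings. Thus $\gamma_\gl$ and
$\widehat Q^\gl(1)$ determine $\gl$.

We also note that $\gamma_\mu-\gamma_\gl$ is concave on each edge of
$\gamma_\mu$, so it attains its minimum at a vertex of $\gamma_\mu$.

\begin{thm}\label{thmtwist}
There is a polydisc about $(q,\kappa)=(0,1)$ such that, on its part
$\Omega$ where $q\ne0$, the $t^\gl$ extend holomorphically to $d$ distinct
joint eigenvalues of the $T_k$.
\end{thm}

\begin{proof}
Fix $\gl$. Let $m_\mu=\min_k(\gamma_\mu(k)-\gamma_\gl(k))$, and consider
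the polynomial in $Y_0,\dots,Y_M$
\[
\Theta\ =\ \prod_\mu\left(q^{-m_\mu}\sum_{k=0}^M
q^{-\gamma_\gl(k)}Q^\mu_kY_k\right).
\]
Running the recursion \eqref{eqrec} with the matrices $T_k$ in place of
the $t_k$ writes $\Theta$ as a determinant. So $\Theta$ is meromorphic
near $(0,1)$, with poles at most on $q=0$. For $\kappa\ne1$ it tends, as
$q\to0$, to $\prod_\mu\mathcal L_\mu$, where $\mathcal L_\mu$ is the sum
of $\widehat Q^\mu_kY_k$ over those $k$ which attain $m_\mu$. Hence
$\Theta$ is holomorphic near $(0,1)$, and it equals $\prod\mathcal L_\mu$
at that point too.

At $\kappa=1$ no $\mathcal L_\mu$ vanishes, since $m_\mu$ is attained at a
vertex of $\gamma_\mu$. Suppose $\mathcal L_\mu$ is proportional to
$\mathcal L_\gl$ there. It then contains $Y_0$, so $m_\mu=0$ and
$\gamma_\mu\ge\gamma_\gl$. It also contains $Y_k$ for every vertex $k$ of
$\gamma_\gl$, so the polygons agree at these vertices, and convexity gives
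$\gamma_\mu\le\gamma_\gl$. Since $\widehat Q_0=1$, it follows that
$\widehat Q^\mu(1)=\widehat Q^\gl(1)$ and $\mu=\gl$.

For generic $Y_1,\dots,Y_M$, the zero $Y_0$ of $\mathcal L_\gl$ is thus a
simple zero of $\Theta$ at $(0,1)$. It continues uniquely to a holomorphic
function of $(q,\kappa)$. By uniqueness this function is
$-\sum_{k\ge1}q^{-\gamma_\gl(k)}Q^\gl_kY_k$ when $\kappa\ne1$ and $q$ is
small. Using $M$ linearly independent choices of $(Y_1,\dots,Y_M)$, we see
that each $q^{-\gamma_\gl(k)}Q^\gl_k$ is holomorphic near $(0,1)$. Then
\eqref{eqtq} extends $t^\gl$ to $\Omega$. By analytic continuation it
remains a joint eigenvalue, and \eqref{eqrec} remains true.

It is now enough to show $Q^\gl\ne Q^\mu$ near $(0,1)$ for $\gl\ne\mu$. If
the polygons agree, this follows from
$\widehat Q^\gl(1)\ne\widehat Q^\mu(1)$. If not, we may assume that
$\gamma_\mu-\gamma_\gl$ is negative at a vertex $k$ of $\gamma_\mu$, and
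then $Q^\gl_k/Q^\mu_k\to0$.
\end{proof}

In particular the spectral projections $\Pi_\gl$ are holomorphic on
$\Omega$. Failure of simplicity is an algebraic condition, so for
$\kappa=1$ the joint spectrum is simple for all but finitely many $q$.
This justifies the definition of the Bethe basis.

\section{Upper Bound of the Rank}\label{secrank}

\subsection{Preliminaries}

Call a configuration \emph{balanced} if $|x_i-iL/M|\le L^{2/3}$ for all
$i$, and let $\chi$ be the orthogonal projection onto the span of the
balanced configurations. We return to a fixed $\kappa\ne1$ and the
solution of Lemma \ref{lemstrings}.

Suppose $x$ has $m$ down spins in $A$. An ordering $p$ then places the set
$J=\{j:p_j\le m\}$ of roots in $A$. Collecting the terms of \eqref{eqpsi}
with a given $J$ gives $\psi=\sum_J\psi_J$. The orderings inside $J$ and
inside its complement are summed independently, so $\psi_J$ is a product
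of a vector on $A$ and a vector on $A^c$. The same is true of
$\chi\psi_J$, because for given $m$ balance is a separate condition on
each side.

A string is \emph{cut} by $J$ if it has roots both inside and outside $J$.
We will show that $\chi\psi_J$ is very small when many strings are cut.
The relevant weight is the antisymmetric function
\be
\omega(h,h')\ =\ \frac LM(\sgn h-\sgn h')-c(h-h'),
\ee
which satisfies $\sum_k\omega(h,h_k)=E(h)$. Call
$Z\subset I_n\times I_{n'}$ a \emph{staircase} if it is closed under
raising the first coordinate and under lowering the second.

\begin{lem}\label{lemstair}
The sum of $\omega$ over a staircase $Z$ is nonnegative, and is zero for
$Z=I_n\times I_{n'}$. If $n=n'$ and $Z$ is neither empty nor everything,
the sum is at least $2$.
\end{lem}

\begin{proof}
Divide $I_n\times I_{n'}$ into the sets $\{(\pm h,\pm h')\}$. For
$h,h'>0$ the values of $\omega$ at
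\[
(h,-h'),\qquad(h,h'),\qquad(-h,-h'),\qquad(-h,h')
\]
are $\omega_0,\ \omega_1,\ -\omega_1,\ -\omega_0$, where
$\omega_0=2L/M-2\ge2$ and $\omega_1=-c(h-h')\in[-2,2]$. If $Z$ contains
any of these four points it contains the first, and if it contains the
last it contains them all. The contribution is thus $0$, $\omega_0$ or
$\omega_0\pm\omega_1$. The sets $\{(\pm h,0)\}$ and $\{(0,\pm h)\}$
contribute $0$ or $L/M-c(h)\ge0$, and $\omega(0,0)=0$. Any of these sets
which lies wholly in $Z$ contributes $0$.

For the last claim take $h=h'=n-1$. Then $\omega_1=0$, and $Z$ contains
the first of the four points but not the last.
\end{proof}

\subsection{The Cost of an Ordering}

\begin{lem}\label{lemcost}
Suppose $J$ cuts $K\ge2$ strings of the same length. Then every coordinate
of $\chi\psi_J$ has order at least $v+\frac K2(\frac K2-1)-L^{5/3}$.
\end{lem}

\begin{proof}
Let $x$ be balanced, and let $p$ contribute to $\psi_J(x)$. Call a link
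\emph{inverted} if its lower root precedes its upper root in $p$. By
\eqref{eqorders},
\[
\ord A_p(x)\ =\ v+\frac12\sum_{p_j<p_k}c(h_k-h_j)
-\sum_jx_{p_j}\sgn h_j+\sum_{\alpha\text{ inverted}}r_\alpha .
\]
Replacing $x_{p_j}$ by $p_jL/M$ changes this by at most $L^{5/3}$. As
$\sum_j\sgn h_j=0$, we have
$2\sum_jp_j\sgn h_j=\sum_{p_j<p_k}(\sgn h_k-\sgn h_j)$. Therefore
$\ord A_p(x)\ge v+V-L^{5/3}$, where
\[
V\ =\ \frac12\sum_{p_j<p_k}\omega(h_j,h_k)
+\sum_{\alpha\text{ inverted}}r_\alpha .
\]

We absorb the inverted links by unwinding the ring. Let $\nu_j$ be the
number of inverted links above $j$ in its string, and put
$u_j=p_j+M\nu_j$. Then $u_j$ increases as we go down a string. Since $E$
sums to zero over each string,
\[
\sum_{\alpha\text{ inverted}}r_\alpha\ =\ -\sum_j\nu_jE(h_j)\ =\
\frac12\sum_{j,k}(\nu_k-\nu_j)\,\omega(h_j,h_k).
\]
Also $[p_j<p_k]+\nu_k-\nu_j=\lceil(u_k-u_j)/M\rceil$. Hence
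\be\label{eqV}
V\ =\ \frac12\sum_{j,k}\left\lceil\frac{u_k-u_j}M\right\rceil
\omega(h_j,h_k)\ =\ \frac12\sum_{s,s'}\ \sum_{i\in\Z}\
\sum_{\substack{j\in s,\ k\in s'\\u_j+iM<u_k}}\omega(h_j,h_k).
\ee
For the second equality, note that for large $i_0$ the number of
$i\ge-i_0$ with $u_j+iM<u_k$ is $\lceil(u_k-u_j)/M\rceil+i_0$, and that
$\omega$ sums to zero over $s\times s'$. Each innermost sum in
\eqref{eqV} is over a staircase, so it is nonnegative.

If $s$ is cut, the interval spanned by its $u_j$ contains a point of
$\frac12+M\Z$ or of $m+\frac12+M\Z$. At least $K/2$ of our $K$ strings use
the same one of these two classes. For any ordered pair $s,s'$ of them,
some shift by $iM$ makes the two intervals share such a point. The
corresponding staircase is neither empty nor everything, and by Lemma
\ref{lemstair} it adds at least $1$ to $V$. Thus
$V\ge\frac K2(\frac K2-1)$.
\end{proof}

\subsection{Number of Surviving Subsets}

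Let $g(u)=-u\log u-(1-u)\log(1-u)$. With $n_0$ from Lemma
\ref{lemtypical}, set
\be\label{eqR}
\tau=\frac{\eta}{n_0^2},\qquad
\Lambda=\left\lfloor\frac{\tau^2L^2}8\right\rfloor,\qquad
R=\left\lceil2^{M(L-M)/L+\eta L}e^{g(2\eta)L}\right\rceil .
\ee
From now on $L$ is large in terms of $\eta$.

Take a typical label. Say that $J$ \emph{survives} if, for each
$n\le n_0$, it cuts fewer than $\tau L$ strings of length $n$. A surviving
$J$ consists of whole strings and at most $n_0^2\tau L+\eta L=2\eta L$
further roots, so at most $R$ sets survive. For any other $J$, Lemma
\ref{lemcost} shows that $\chi\psi_J$ has order at least $v+\Lambda$.

Let $e_{2R}$ denote the sum of the principal minors of size $2R$ (zero if
there are none), and define
\be
\rho_\gl=\Tr_{A^c}(\chi\Pi_\gl\chi),\qquad
F_\gl(q,\kappa)=e_{2R}(\rho_\gl).
\ee

\begin{thm}\label{thmrank}
For every label, $\ord F_\gl(q,1)\ge0$. For a typical label,
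$\ord F_\gl(q,1)\ge2R\Lambda$.
\end{thm}

\begin{proof}
First take $\kappa\ne1$ on the unit circle, and let $q\to0$ through
positive values. The $t^\mu$, and hence $\Pi_\gl$ and $F_\gl$, are
meromorphic at $q=0$. Now $\Pi_\gl$ is the orthogonal projection onto
$\psi$, so the eigenvalues of $\rho_\gl$ lie in $[0,1]$ and $F_\gl$ is
bounded.

By Lemma \ref{lemstrings}, $q^v/\|\psi\|$ is bounded. For a typical label,
$\chi\psi/\|\psi\|$ is therefore within $O(q^\Lambda)$ of a sum of $R$
product vectors. All but $R$ eigenvalues of $\rho_\gl$ are then
$O(q^{2\Lambda})$, and $F_\gl=O(q^{2R\Lambda})$. The constants here depend
on $L$ and $\kappa$, but we use only the orders.

By Theorem \ref{thmtwist}, the Laurent coefficients of $F_\gl$ in $q$ are
holomorphic in $\kappa$ near $1$. Those which we have shown to vanish on
an arc also vanish at $\kappa=1$.
\end{proof}

\section{Passage to Fixed Anisotropy}

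\subsection{A Formula for the Projections}\label{secproj}

Both $a(qz)$ and $b(z/q)$ vanish at $z=1$. For admissible roots,
\eqref{eqtq} therefore shows that
\be\label{eqquad1}
t(qz)\,t(z/q)-\kappa\,b(qz)^La(z/q)^L\quad\text{vanishes to order $L$ at
$z=1$.}
\ee
The values of $t_0$ and $t_L$ give, in every sector,
\be\label{eqquad2}
\big((-1)^Lt_0-\kappa t_L\big)\big(t_L-\kappa(-1)^Lt_0\big)\ =\
(1-\kappa^2)^2q^L .
\ee
Together these are $L+1$ equations for $(t_0,\dots,t_L)$, each setting a
quadratic form equal to a constant. Let $\Phi(X)$ be the vector of these
forms, and let $\mathcal J(X)=\det\Phi'(X)$. This is a form of degree
$L+1$ over $\Z[q^{\pm1},\kappa]$. From here on $T$ denotes the tuple
$(T_0,\dots,T_L)$ restricted to our sector.

\begin{lem}\label{lemproj}
On $\Omega$ we have
$\mathcal J(T+t^\gl)=\mathcal J(2t^\gl)\,\Pi_\gl$. The Laurent polynomial
$\det\mathcal J(2T)$ is not identically zero.
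\end{lem}

\begin{proof}
For $\mu\ne\gl$ we have
$\Phi'(t^\mu+t^\gl)(t^\mu-t^\gl)=2\Phi(t^\mu)-2\Phi(t^\gl)=0$. So
$\mathcal J(t^\mu+t^\gl)=0$, which proves the first claim.

For the second, take $q=\sqrt{-1}$ and $\kappa=2$, and let $M$ range over
$0,\dots,L$. The Bethe equations become $2\zeta_j^L=(-1)^{M-1}$. Since
$\zeta(w)\zeta(-w)=-1$, any $M$ of the $L$ solutions are admissible. The
vector $\psi$ is a nonzero multiple of $\det(\zeta_j^{x_k})$, so it is
nonzero, and
\[
t(w)\ =\ q^{-M}\big(a(w)^L+2(-1)^Mb(w)^L\big)\,Q(-w)/Q(w).
\]
The zeros of $t$ with $|\zeta|^L=2$ are exactly the $-w_j$. We have thus
found all $2^L$ eigenvalues, and the $\pm t$ are $2^{L+1}$ distinct
solutions of \eqref{eqquad1} and \eqref{eqquad2}.

There are no solutions at infinity. Indeed, if $t\neq0$ and $t(qz)t(z/q)$
vanishes to order $L$ at $1$, then $t$ is a multiple of
$(w-q)^j(w-q^{-1})^{L-j}$ for some $j$. Then $|t_0|=|t_L|\ne0$, and the
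left side of \eqref{eqquad2} is not zero. By B\'ezout's theorem there are
exactly $2^{L+1}$ solutions counted with multiplicity. All are therefore
simple, and $\mathcal J(2t)\ne0$ for every eigenvalue $t$.
\end{proof}

\subsection{Size of the Coefficients}

For a Laurent polynomial, or a matrix of them, let $|\cdot|_1$ be the sum
of the absolute values of all the coefficients. This norm is
submultiplicative. The letter $C$ denotes absolute constants. Define
\be
G(q,\kappa)\ =\ \prod_\gl\big(1+q^{-2R\Lambda}F_\gl(q,\kappa)\big).
\ee
Read as a product over the spectral projections, $G$ is defined and
holomorphic wherever $q\neq0$ and the joint spectrum is simple.

\begin{lem}\label{lemheight}
We have $G(q,1)=q^{-b}G_1(q)/G_2(q)$, where $G_1,G_2\in\Z[q]$ have nonzero
constant terms, and
\[
\log|G_1|_1,\ \log|G_2|_1\ \le\ CRL^2d,\qquad b\ \le\ o(1)\,R\Lambda d .
\]
\end{lem}

\begin{proof}
Introduce the scalar polynomials
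\[
\mathcal N(X)=e_{2R}\big(\Tr_{A^c}(\chi\,\mathcal J(T+X)\,\chi)\big),
\qquad\mathcal D(X)=\mathcal J(2X)^{2R}.
\]
Lemma \ref{lemproj} gives $\mathcal N(t^\gl)=\mathcal D(t^\gl)F_\gl$.
Substituting the commuting matrices $T$ for $X$, we obtain on $\Omega$
\be\label{eqG}
G\cdot\det\mathcal D(T)\ =\
\det\big(\mathcal D(T)+q^{-2R\Lambda}\mathcal N(T)\big),
\ee
and $\det\mathcal D(T)$ is not identically zero.

The $T_k$ and the forms $\Phi$ have norm at most $C^L$. Hence
$\mathcal J(X)$ and $\mathcal J(T+X)$ have norm at most $C^{L^2}$. It
follows that $\mathcal N$ and $\mathcal D$ have norm at most $C^{RL^2}$.
As their degree in $X$ is at most $2R(L+1)$, so do $\mathcal N(T)$ and
$\mathcal D(T)$. Both determinants in \eqref{eqG} thus lie in
$\Z[q^{\pm1},\kappa]$, with norm at most $C^{RL^2d}$ and degree at most
$CRLd$ in $\kappa$.

Expand \eqref{eqG} in powers of $\kappa-1$. This multiplies the norms by
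at most $2^{CRLd}$. Since $G$ is holomorphic on $\Omega$, we may compare
the coefficients of the lowest power which occurs in
$\det\mathcal D(T)$. This expresses $G(q,1)$ as a ratio of the required
size, first for small $q$ and then everywhere by analytic continuation.

By Theorem \ref{thmrank}, a typical label contributes no pole at $q=0$,
and any other label contributes a pole of order at most $2R\Lambda$. The
bound on $b$ now follows from Lemma \ref{lemtypical}.
\end{proof}

The denominator is controlled by a standard estimate of Cartan type.

\begin{lem}\label{lemcartan}
If $P\in\Z[q]$, $P(0)\ne0$ and $D\ge2$, then
$D\int_0^{1/D}\log|P(q)|\,dq\ge-C\log|P|_1$.
\end{lem}

\begin{proof}
On the unit disc, $u(z)=\log|P|_1-\log|P(2z/D)|$ is nonnegative, and
$u(0)\le\log|P|_1$. It is the sum of a nonnegative harmonic function and
of the Green functions $\log|(1-\bar\xi z)/(z-\xi)|$ of the zeros $\xi$.
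The average of each summand over $[0,\frac12]$ is at most $C$ times its
value at $0$. For the harmonic part, and for $|\xi|>\frac34$, this is
Harnack's inequality. For $|\xi|\le\frac34$ the average is bounded, and
the value at $0$ is at least $\log\frac43$.
\end{proof}

\subsection{The Entropy Bound}

Now let $\kappa=1$ and $0<q<1$, omitting the finitely many $q$ for which
the spectrum is not simple. Call a vector of the Bethe basis \emph{bad} if
its matrix $\rho_\gl$ has at least $2R$ eigenvalues exceeding $4^{-L}$.
Let $\beta(q)$ be the fraction of bad vectors.

\begin{lem}\label{lembad}
Uniformly for $D\ge2$,
\[
D\int_0^{1/D}\beta(q)\,dq\ \le\ \frac{C}{\tau^2\log D}+o(1).
\]
\end{lem}

\begin{proof}
Every factor of $G(q,1)$ is at least $1$. If $q\le1/D$, the factor of a
bad vector is at least $D^{2R\Lambda}4^{-2RL}$, which exceeds
$D^{R\Lambda}$ for large $L$. Thus
$\log G(q,1)\ge\beta(q)R\Lambda d\log D$. On the other hand, Lemmas
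\ref{lemheight} and \ref{lemcartan} give
\[
D\int_0^{1/D}\log G(q,1)\,dq\ \le\
o(1)\,R\Lambda d\,(1+\log D)+CRL^2d .
\]
Dividing by $R\Lambda d\log D$ proves the lemma.
\end{proof}

\begin{thm}\label{thmmain}
For every $\gep>0$ there are $D_0$ and $L_0$ such that \eqref{eqmain}
holds for all $D\ge D_0$, all $L\ge L_0$, all $\ell$ and all $M\ne L/2$.
\end{thm}

\begin{proof}
As before we may take $M<L/2$. If $M<\eta L$, every vector in the sector
has entropy at most $\log d\le g(\eta)L$. So assume $M\ge\eta L$.

In an unbalanced configuration, the number of down spins in some initial
interval differs from its mean by more than $\eta L^{2/3}$. By Hoeffding's
inequality for sampling without replacement, such configurations form a
fraction $o(1)$ of all. The average of $\|(1-\chi)\psi\|^2$ over any
orthonormal basis is $\Tr(1-\chi)/d$, and is therefore $o(1)$.

Let $\psi$ be a unit vector of the Bethe basis which is not bad. Then
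$\chi\psi$ is within $2^{-L/2}$ of a sum of $2R$ product vectors. So the
eigenvalues of the reduced density matrix of $\psi$, other than the $2R$
largest, have a sum $\varpi\le2\|(1-\chi)\psi\|^2+2^{1-L}$. The entropy of
$\psi$ is at most $\log2+\log(2R)+\varpi L\log 2$. For a bad vector we use
the bound $L\log2$. Averaging, and recalling \eqref{eqR},
\be
S_{L,M,\ell}(\Delta)-\frac{M(L-M)}L\log2\ \le\
\big(\eta+g(2\eta)+\beta(q)+o(1)\big)L .
\ee
For $D\le\Delta\le2D$ we have $\frac1{4D}\le q\le\frac1D$ and
$|d\Delta/dq|\le8D^2$. The average of $\beta$ over such $\Delta$ is thus
at most eight times the bound of Lemma \ref{lembad}. We choose $\eta$
small, which fixes $\tau$, and then $D_0$ and $L_0$ large.
\end{proof}

\section{Comparison with Free Fermions}

\subsection{The Free Value}

We recall the lower bound of Vidmar, Hackl, Bianchi and Rigol
\cite{VHBR}. A free fermion eigenstate is given by signs
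$\varepsilon_1,\dots,\varepsilon_L$. Its entropy is the sum of
$g(\frac{1+\xi}2)$ over the eigenvalues $\xi\in[-1,1]$ of the
$\ell\times\ell$ Toeplitz matrix
$\Gamma_{xy}=\frac1L\sum_k\varepsilon_ke^{2\pi ik(x-y)/L}$. We have
\[
g\Big(\frac{1+\xi}2\Big)\ =\ \log2-\sum_{j\ge1}\frac{\xi^{2j}}{2j(2j-1)}
\ \ge\ \log2-\frac{\xi^2}2-\Big(\log2-\frac12\Big)\xi^4 .
\]

Average over the signs, with $\ell=\lfloor L/2\rfloor$. Then
$\E\Tr\Gamma^2=\ell^2/L$. In $\E\Tr\Gamma^4$ the two adjacent pairings
give $\ell^3/L^2$ each. The crossing pairing gives $L^{-2}$ times the
number of solutions of $x_1+x_3=x_2+x_4$ in $\{1,\dots,\ell\}$, which is
$\frac23\ell^3+\frac13\ell$ (Hammond and Miller \cite[\S2.3]{HM}). The
terms with four equal momenta have been counted three times, so we
subtract $2\ell^4/L^3$. The two normalized moments tend to $\frac12$ and
$\frac5{12}$, and
\be\label{eqfree}
\liminf_{L\to\infty}s^{\rm free}_L\ \ge\ \frac7{12}-\frac1{24\log2}\ >\
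0.523 .
\ee

\subsection{Other Eigenbases}

The Hamiltonian has degenerate eigenvalues, and so has eigenbases other
than the Bethe basis. Along prime lengths the choice is immaterial.

\begin{lem}\label{lemprime}
Let $L$ be an odd prime. For all but finitely many $\Delta$, the average
entropies of any two orthonormal eigenbases of $H$ differ by at most
$\log(2L+2)$.
\end{lem}

\begin{proof}
In the sector $M$, the Jordan--Wigner transformation writes $H$ as a free
hopping term plus $2\Delta\sum_xp^\downarrow_xp^\downarrow_{x+1}$ plus a
constant. The free eigenstates are indexed by sets of $M$ solutions of
$\zeta^L=(-1)^{M-1}$. If $\Sigma$ is the sum of such a set, the free
energy eigenvalue is $2\,\mathrm{Re}\,\Sigma$.

An off-diagonal element of the interaction replaces a pair
$\zeta_1,\zeta_2$ by another pair with the same product. This product is
not $-1$, as $L$ is odd. The energy of the pair is
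$(\zeta_1+\zeta_2)(1+1/\zeta_1\zeta_2)$, so the product and the energy
determine the pair. The interaction is therefore diagonal within each free
eigenspace, with entries $2\Delta(M^2-|\Sigma|^2)/L$.

Thus the eigenvalue, to first order in $\Delta$, determines $\Sigma$ up to
complex conjugation. As $L$ is prime, $\Sigma$ and $M$ determine the set.
So multiplicities within a sector are at most $2$ for small $\Delta\ne0$,
and hence for all but finitely many $\Delta$. Every eigenspace of $H$ then
has dimension $r\le2L+2$.

Let $S_0$ be the entropy on $A$ of the maximally mixed state of such an
eigenspace. By the standard bounds for the entropy of a mixture, the
average entropy of any orthonormal basis of the eigenspace lies between
$S_0-\log r$ and $S_0$.
\end{proof}

\subsection{Failure of Universality}

\begin{thm}\label{thmfalse}
For every $\gep>0$, the set of $\Delta>1$ for which
\[
\liminf_{L\to\infty}s_L(\Delta)\ >\ \frac12+\gep
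\]
is contained in a set of density zero, and this set can be taken the same
for all choices of orthonormal eigenbases of $H$. In particular, for all
$\Delta>1$ outside a set of density zero, $s_L(\Delta)-s_L^{\rm free}$
does not tend to zero.
\end{thm}

\begin{proof}
Let $L$ run over the odd primes, so that no sector has $M=L/2$, and use
the Bethe basis. Since $M(L-M)/L\le L/4$, averaging Theorem
\ref{thmmain} over $M$ gives
\[
\lim_{D\to\infty}\ \limsup_{L\to\infty}\ \frac1D\int_D^{2D}
\Big(s_L(\Delta)-\frac12\Big)_+d\Delta\ =\ 0 .
\]
By Fatou's lemma and Markov's inequality, the proportion of
$\Delta\in[D,2D]$ for which the lower limit along primes exceeds
$\frac12+\gep$ tends to zero as $D\to\infty$. By Lemma \ref{lemprime},
this lower limit is the same for every eigenbasis, except at countably
many $\Delta$. Taking $\gep=0.01$ and comparing with \eqref{eqfree} gives
the last statement.
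\end{proof}

\section{The Isotropic Point?}

Our method has two limitations. It gives most large $\Delta$ without
naming any one of them, because Lemma \ref{lemcartan} does not locate the
zeros of $G_2$. It also omits the single sector $M=L/2$, the one
diagonalized in \cite{LMVR}, because there $P_M=0$ and the twist no longer
separates the centers. That sector holds a fraction $O(L^{-1/2})$ of the
states, and so does not affect the leading term of the full average.

Large anisotropy was needed only to beat the factor $C^{L^2}$, and the
string hypothesis predicts about $L/4$ strings for every $\Delta\ge1$. We
therefore expect, though we have not proved, that
$\limsup_Ls_L(\Delta)\le\frac12$ throughout this range, including the
isotropic Heisenberg chain. It would be interesting to know whether the
limit exists, and whether it is constant for $\Delta\ge1$.

\end{document}
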